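\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{M}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Gradient estimates for discrete harmonic functions\\ on planar graphs with degenerate faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interior Lipschitz and H\"older gradient estimates are proved for discrete harmonic functions on Tutte embeddings and, more generally, on the T-graphs of t-embeddings. Ellipticity is assumed only above a given scale, yet the estimates hold on every face, however small or thin. This answers a question of Basok, Chelkak, Laslier and Russkikh. It also shows that the exponential blow-up left open in the regularity theory of Chelkak, Laslier and Russkikh never occurs. On Tutte embeddings we deduce uniform convergence of gradients with no fatness assumption, and gradient estimates in $L^q_w$ for all $1<q<\infty$ and all Muckenhoupt weights $w\in A_q$. The proofs combine a degree argument with comparison and sharp maximal function estimates.
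\end{abstract}

\section{Introduction}

\subsection*{Perspective and description of the results}
This paper concerns pointwise and weighted bounds for the gradient of a solution $H$ of
\begin{equation}\label{eq}
\sum_{v'\sim v}c_{vv'}\big(H(v')-H(v)\big)=0
\end{equation}
on a planar graph with positive symmetric conductances $c_{vv'}$. The graph is a \emph{Tutte embedding}: its edges are non-crossing segments, and both coordinate functions solve \eqref{eq}. Such a graph is the set of creases of a convex piecewise affine function $\Phi$, the Maxwell--Cremona potential, whose gradient jumps by $c_e|e|$ across each edge $e$. Our only assumption is ellipticity above a scale $\delta$:
\begin{equation}\label{ell}
(p-p')\cdot(x-x')\ge\lambda|x-x'|^2\quad\text{and}\quad |p-p'|\le\lambda^{-1}|x-x'|
\end{equation}
whenever $|x-x'|>\delta$, $p\in\partial\Phi(x)$ and $p'\in\partial\Phi(x')$. This is property (LIP) of \cite{BCLR}. It puts no restriction on degrees, angles, individual conductances or ratios of edge lengths. We prove that for $R\ge C\delta$
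\begin{equation}\label{lip}
\max_{vv'\subset B_{R/2}}\frac{|H(v')-H(v)|}{|v'-v|}\le \frac{C}{R}\,\osc_{B_R}H,\qquad C=C(\lambda).
\end{equation}

On the square lattice \eqref{lip} is classical, and for isoradial graphs it can be found in \cite{CS}. Much less is known when the faces degenerate. On orthodiagonal maps, convergence of discrete harmonic functions was proved in \cite{GJN}, and Lipschitz bounds at mesoscopic scales in \cite{Pe}. A Liouville theorem for a class of planar graphs on which affine functions are harmonic is given in \cite{LLLR}.

The strongest general result that we know is due to Chelkak, Laslier and Russkikh. It is formulated for t-embeddings, which were introduced for the dimer model \cite{KLRR,CLR} and which include Tutte embeddings. By \cite[Theorem 6.17]{CLR}, either the Lipschitz bound holds, or the gradient somewhere exceeds $e^{cR/\delta}R^{-1}\osc H$; see also \cite[Proposition 4.7]{BCLR}. The second possibility is excluded there by a further hypothesis, called \textsc{Exp-Fat}. Roughly, it says that exponentially thin triangles form only small clusters. Basok, Chelkak, Laslier and Russkikh prove convergence of gradients under this hypothesis \cite[Theorem 4.8]{BCLR}. They leave open whether the gradients are uniformly bounded without it \cite[Section 1.4]{BCLR}.

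We show that they are, on all t-embeddings that are elliptic above scale $\delta$ (Theorems \ref{main} and \ref{tutte}). Hence \textsc{Exp-Fat} can be dropped from the convergence of gradients (Corollary \ref{conv}). For the inhomogeneous form of \eqref{eq} we obtain pointwise kernel bounds and estimates with arbitrary $A_q$ weights (Theorem \ref{weighted}).

All local estimates below are interior ones. \textsc{Exp-Fat} also appears in convergence theorems for dimer height functions \cite{CLR}, and in an analogous alternative for the quadratic primitives of the Ising model \cite{Ch}. We make no claim about those statements.

\subsection*{Discussion of the method}
For the weighted estimates we follow the scheme by which Adimurthi, Mengesha and Phuc \cite{AMP} treat elliptic equations with discontinuous coefficients; it has its origin in \cite{Iw,KZ}. One first bounds the gradient by a quantity weaker than the energy. Comparison with a $C^{1,\beta}$ solution then gives decay of the oscillation of the gradient. This decay controls a sharp maximal function, and because the exponent can be taken close to $1$, every $A_q$ weight is reached.

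In \cite{AMP} the first step is completed by absorbing a gradient term through an iteration over concentric balls. On a graph such an iteration must stop when consecutive radii differ by about $\delta$. It leaves a remainder $e^{-cR/\delta}\max|\nabla H|$, which is exactly the obstruction described above.

Our proof of the Lipschitz bound leaves no such remainder. We compare $H$ with affine solutions of large slope, and measure the difference by a topological degree instead of a norm. Together with its conjugate, the difference is a sense-preserving map. It has degree one by Rouch\'e's argument, but it must cover some points twice if the slope is close to a value of $\nabla H$ at which $\nabla H$ jumps. A second comparison, with four affine solutions, bounds the conjugate function in terms of $H$.

The principle that a sense-preserving harmonic map of degree one cannot branch is classical. It underlies the Rad\'o--Kneser--Choquet theorem, Tutte's theorem \cite{Tu,GGT} and the results of \cite{AN}. The decay in Lemma \ref{decay} was proved by random walks in \cite[Proposition 6.13]{CLR}; we give a different proof by comparison.

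\subsection*{Plan of the paper}
Section \ref{s2} contains the definitions and statements, and Section \ref{s3} some preliminaries. In Section \ref{s4} the main theorem is reduced to two a priori estimates, which are proved in Sections \ref{s5} and \ref{s6}. Tutte embeddings are treated in Section \ref{s7}, and weighted estimates in Section \ref{s8}.

\section{Notation and statement of the main results}\label{s2}

\subsection{Notation}
We identify $\RR^2$ with $\CC$ and write $B_r(z)$ for an open disc. The oscillation $\osc$ of a function is the diameter of its set of values. The next two definitions come from \cite{CLR}.

\begin{defn}
A \emph{t-embedding} covering a disc $U$ is a locally finite edge-to-edge tiling, of a set containing $U$, by convex polygons with angles less than $\pi$. These \emph{faces} are black or white, faces with a common edge have different colours, and the black angles at each vertex in $U$ add up to $\pi$.

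Folding along all edges gives the \emph{origami map} $\OO:U\to\CC$. It is continuous, and it is an orientation-preserving isometry on each white face and an orientation-reversing isometry on each black face. The t-embedding is \emph{$(\kappa,\delta)$-Lip}, where $0\le\kappa<1$, if
\[
|\OO(z)-\OO(z')|\le\kappa|z-z'|\qquad\text{whenever } z,z'\in U,\ |z-z'|\ge\delta .
\]
\end{defn}

The map $\OO$ is always $1$-Lipschitz. Under the $(\kappa,\delta)$-Lip condition the faces have diameter at most $\delta$ in $U$. We cut each white face into \emph{white triangles} by non-crossing diagonals, in an arbitrary way. The word \emph{edge} will not include these diagonals.

\begin{defn}
A complex function $F$ on the white triangles is \emph{t-holomorphic} if there is a continuous function $I:U\to\CC$, its \emph{primitive}, which is complex-affine on each black face and satisfies
\[
dI=F\,dz+\overline F\,d\overline{\OO}\qquad\text{on each white triangle.}
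\]
Suprema and oscillations of $F$ over a set are taken over the white triangles that meet it.
\end{defn}

These are the t-white-holomorphic functions of \cite{CLR}; the t-black-holomorphic ones are obtained by exchanging the colours. Every constant $\xi\in\CC$ is t-holomorphic, with primitive
\[
I_\xi=\xi z+\overline{\xi}\,\overline{\OO},\qquad \re I_\xi=\re\big(\xi(z+\OO)\big).
\]
For $|\alpha|=1$, the functions $\re(\alpha I)$ are the harmonic functions on the T-graph $z+\overline\alpha^2\OO$, and $F$ is their gradient up to conjugation and rotation \cite{CLR}. We will not need this description.

In a Tutte embedding, a vertex of degree two lies on a straight segment and can be erased, so we assume that all degrees are at least three. Each edge $e=(v,v')$ is given an orientation. It has midpoint $x_e$ and unit tangent $\tau_e$, and we put
\[
\nabla_eH=\frac{H(v')-H(v)}{|e|},\qquad m_e=c_e|e|^2,\qquad E(x,r)=\{e:x_e\in B_r(x)\}.
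\]
A function on the vertices is extended affinely over an arbitrary triangulation of the faces by diagonals. Then $\nabla H$ denotes the gradient of the extension, so that $\nabla_eH=\nabla H\cdot\tau_e$ on both triangles next to $e$.

\subsection{Statements of the main results}

\begin{theorem}\label{main}
Let $0\le\kappa<1$. There are $C,\beta>0$, depending only on $\kappa$, with the following property. Suppose that a t-embedding covering $B_R=B_R(z_0)$ is $(\kappa,\delta)$-Lip and that $R\ge C\delta$. Let $F$ be t-holomorphic with primitive $I$, and let $H=\re(\alpha I)$ with $|\alpha|=1$. Then
\begin{align}
\sup_{B_{R/2}}|F|&\le \frac CR\,\osc_{B_R}H,\label{m1}\\
\osc_{B_r}F&\le C\Big(\frac{r+\delta}{R}\Big)^{\beta}\,\frac1R\,\osc_{B_R}H\qquad\text{for }0<r\le R/2.\label{m2}
\end{align}
\end{theorem}

\begin{theorem}\label{tutte}
Let $0<\lambda\le1$. There are $C_0\geq 10$ and $C,\beta>0$, depending only on $\lambda$, with the following property. Suppose that a Tutte embedding covers $B_R=B_R(x_0)$ and satisfies \eqref{ell} there, and that $R\ge C_0\delta$. If $H$ solves \eqref{eq} at all vertices in $B_R$, then
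\[
\sup_{B_{R/2}}|\nabla H|\le C\mathcal A\qquad\text{and}\qquad \osc_{B_r}\nabla H\le C\Big(\frac{r+\delta}R\Big)^\beta\mathcal A\quad\text{for }0<r\le R/2,
\]
where $\mathcal A$ is either of the quantities
\[
\frac1R\,\osc_{B_R}H,\qquad\frac1{R^2}\sum_{e\in E(x_0,R)}m_e|\nabla_eH| .
\]
\end{theorem}

\begin{corollary}\label{conv}
Let $\Gamma_n$ be Tutte embeddings that cover an open set $\Omega$ and satisfy \eqref{ell} on its discs, with a fixed $\lambda$ and with $\delta_n\to0$. If solutions $H_n$ of \eqref{eq} on $\Gamma_n$ converge to $h$ locally uniformly in $\Omega$, then $h\in C^{1,\beta}_{loc}(\Omega)$ and $\nabla H_n\to\nabla h$ locally uniformly.
\end{corollary}

In particular, this applies to the solutions of Dirichlet problems, and to the Green functions away from the pole, whose convergence is proved in \cite[Section 1.4]{BCLR}.

For the last result, let the Tutte embedding cover $\CC$ and satisfy \eqref{ell} everywhere. Let $P$ be the orthogonal projection of $\ell^2(m)$ onto the closure of the gradients of finitely supported functions. Thus $Pf=(\nabla_eu)_e$ for a function $u$ such that
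\begin{equation}\label{inh}
\sum_em_e\nabla_eu\,\nabla_e\psi=\sum_em_ef_e\,\nabla_e\psi\qquad\text{for all finitely supported }\psi .
\end{equation}
Write $Pf(e)=\sum_{e'}K(e,e')f_{e'}m_{e'}$. Put $\rho=C_0\delta$, and let $P_\rho f(e)$ be the same sum restricted to $|x_e-x_{e'}|\ge8\rho$. Since nothing is assumed below the scale $\delta$, we use the local norms
\[
Nf(x)=\Big(\rho^{-2}\sum_{e\in E(x,\rho)}m_ef_e^2\Big)^{1/2},\qquad N_\infty f(x)=\max_{e\in E(x,\rho)}|f_e| .
\]

\begin{theorem}\label{weighted}
If $|x_e-x_{e'}|\ge8\rho$, then $|K(e,e')|\le C(\lambda)|x_e-x_{e'}|^{-2}$. Moreover, let $1<q<\infty$ and $w\in A_q(\RR^2)$ with $[w]_{A_q}\le M_0$. Then every finitely supported $f$ satisfies
\[
\int_{\RR^2}\big[(NPf)^q+(N_\infty P_\rho f)^q\big]\,w\,dx\le C(\lambda,q,M_0)\int_{\RR^2}(Nf)^q\,w\,dx .
\]
\end{theorem}

\section{Preliminaries on degree and weighted inequalities}\label{s3}

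Let $I$ be the primitive of $F$. On a white face $d\OO=\eta^2dz$ for some $|\eta|=1$. On each triangle of this face we therefore have
\begin{equation}\label{white}
dI=2\overline\eta\,\re(F\eta\,dz),
\end{equation}
so $I$ maps the whole face into a line. On a black face $b$ we have $d\overline\OO=\eta_b^2dz$ for some $|\eta_b|=1$. Continuity along an edge shared with a white triangle $T$ gives
\begin{equation}\label{black}
dI=\big(F(T)+\overline{F(T)}\,\eta_b^2\big)\,dz\qquad\text{on }b .
\end{equation}
Hence \emph{every primitive has nonnegative Jacobian}. By \eqref{black}, $I-I_\xi$ is a nonconstant similarity on $b$ unless $\xi$ lies on one particular line.

\begin{lemma}\label{degree}
Let $V$ be open with $\overline V\subset U$, and let $I$ be a primitive.
\begin{itemize}
\item[(i)] For almost every $y\notin I(\partial V)$, the number of preimages of $y$ in $V$ equals the Brouwer degree $\deg(I,V,y)$.
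\item[(ii)] For every vertex $v\in V$, the point $I(v)$ lies in the convex hull of $I(\partial V)$.
\end{itemize}
\end{lemma}

\begin{proof}
The white faces, the edges, and the black faces on which $I$ is constant have an image of measure zero. At all other points $I$ is smooth with positive Jacobian. This gives (i).

For (ii), let $G=I-I_\xi$ be nonconstant on a black face at $v$. If $G(v)$ were outside the convex hull of $G(\partial V)$, the degree would vanish near $G(v)$. But that black face provides preimages for a sector of points at $G(v)$, contrary to (i). Now let $\xi\to0$ through admissible values.
\end{proof}

Let $\mm$ be the Hardy--Littlewood maximal operator, let $\mm_sg=(\mm|g|^s)^{1/s}$, and let
\[
\mm^\#g(x)=\sup_{r>0}\inf_{\xi}\fint_{B_r(x)}|g-\xi|\,dy
\]
be the sharp maximal function. The following facts are standard; see \cite[Chapter 7]{Du}.

\begin{lemma}\label{weights}
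Let $1<q<\infty$ and $[w]_{A_q}\le M_0$. There is $s\in(1,q)$ such that $\mm_s$, and hence $\mm$, is bounded on $L^q_w(\RR^2)$. Every $g\in L^q_w(\RR^2)$ satisfies $\|g\|_{L^q_w}\le C\|\mm^\#g\|_{L^q_w}$. The exponent $s$ and the constants depend only on $q$ and $M_0$.
\end{lemma}

Applying $\mm$ to the indicator function of a disc shows in particular that $(1+|x|)^{-2}\in L^q_w$.

\section{Proof of the main result based on two a priori estimates}\label{s4}

In the next two statements the t-embedding is $(\kappa,\delta)$-Lip in $U$, the closure of $B_R=B_R(z_0)$ lies in $U$, and $F$ is t-holomorphic with primitive $I$.

\begin{proposition}\label{cauchy}
If $R\ge8\delta$, then $\displaystyle\sup_{B_{R/4}}|F|\le\frac{4}{(1-\kappa)R}\osc_{B_R}I$.
\end{proposition}

\begin{proposition}\label{conjugate}
Let $\varepsilon=(1-\kappa)/24$. If $\varepsilon R\ge\delta$, then $\displaystyle\osc_{B_{\varepsilon R}}I\le C(\kappa)\osc_{B_R}\re I$.
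\end{proposition}

We take these for granted until Sections \ref{s5} and \ref{s6}.

\begin{proof}[Proof of \eqref{m1}]
If $\OO$ is replaced by $\overline\alpha^2\OO$, then $\alpha I$ is the primitive of $\alpha F$. So we may take $\alpha=1$. For $z_1\in B_{R/2}$, apply Proposition \ref{conjugate} in $B_{R/4}(z_1)$ and then Proposition \ref{cauchy} in $B_{\varepsilon R/4}(z_1)$.
\end{proof}

The decay of oscillation follows by comparison with a solution of a limiting differential equation.

\begin{lemma}\label{decay}
There are $\theta\in(0,1/4)$ and $C_1$, depending only on $\kappa$, such that the following holds. If $F$ is t-holomorphic on a $(\kappa,\delta)$-Lip t-embedding covering $B_R$, and $R\ge C_1\delta$, then $\osc_{B_{\theta R}}F\le\frac12\osc_{B_R}F$.
\end{lemma}

\begin{proof}
The number $\theta$ will be fixed at the end, in terms of $\kappa$ alone. Suppose that no $C_1$ works. After scaling and subtracting constants, we have t-embeddings covering $B_1(0)$ with $\delta_n\to0$, and functions $F_n$ with
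\[
\sup_{B_1}|F_n|\le1,\qquad \osc_{B_\theta}F_n>\tfrac12 .
\]
Normalize $\OO_n(0)=I_n(0)=0$. By \eqref{white} and \eqref{black}, $I_n$ is $2$-Lipschitz. Along a subsequence, $\OO_n\to\OO$ and $I_n\to I=H+iH^*$ uniformly, and $\OO$ is $\kappa$-Lipschitz. Thus $\zeta=z+\OO$ is a bi-Lipschitz coordinate whose range contains $B_{1-\kappa}(0)$. Jacobians are weakly continuous, so at almost every point $I-I_\xi$ has nonnegative Jacobian for all $\xi$.

At such a point, choose $F\in\CC$ with $dH=\re(F\,d\zeta)$. Then $dI-dI_\xi|_{\xi=F}=i\omega$ for a real covector $\omega$. For all $\xi\in\CC$ and $s\in\RR$, the Jacobian of $i\omega+s\,dI_\xi$ is nonnegative. It equals $s\re(\xi\,d\zeta)\wedge\omega+O(s^2)$, which forces $\omega=0$.

Put $\Xi=\Xi^1+i\Xi^2=z-\OO$, and differentiate from now on with respect to $\zeta=\zeta_1+i\zeta_2$. We have shown that
\[
dH^*=\im(F\,d\Xi)=\partial_1H\,d\Xi^2-\partial_2H\,d\Xi^1 .
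\]
Therefore $\operatorname{div}(\mathbb A\nabla H)=0$, where
\[
\mathbb A=\begin{pmatrix}\partial_2\Xi^2&-\partial_2\Xi^1\\-\partial_1\Xi^2&\partial_1\Xi^1\end{pmatrix}.
\]
The matrix $\mathbb A$ is bounded in terms of $\kappa$. It is uniformly elliptic, because
\[
d\Xi\cdot d\zeta=|dz|^2-|d\OO|^2\ge\frac{1-\kappa}{1+\kappa}|d\zeta|^2 .
\]
Its columns are divergence free.

Mollify $\mathbb A$, and solve the resulting Dirichlet problems in $B_{(1-\kappa)/2}(0)$ with boundary values $H$. The solutions converge to $H$ in $W^{1,2}$, and they are uniformly bounded by the maximum principle. Since the columns remain divergence free, they also solve uniformly elliptic equations in nondivergence form. In the plane such solutions satisfy an interior $C^{1,\beta_0}$ estimate that depends only on the ellipticity \cite[Theorem 12.4]{GT}. Hence there is $\xi\in\CC$ such that, for small $\theta$,
\[
|H-\re(\xi\zeta)|\le C\theta^{1+\beta_0}\qquad\text{for }|z|\le2\theta ,
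\]
with $C$ and $\beta_0>0$ depending only on $\kappa$.

Apply \eqref{m1} to $F_n-\xi$ in $B_{2\theta}$. This gives $\limsup_n\sup_{B_\theta}|F_n-\xi|\le C\theta^{\beta_0}$. Choosing $\theta$ with $C\theta^{\beta_0}\le1/8$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{m2}]
Iterate Lemma \ref{decay}, starting from $B_{R/2}$, as long as the radius exceeds both $r$ and $C_1\delta$. Then use \eqref{m1}.
\end{proof}

\section{Local estimates in terms of the primitive}\label{s5}

Two white triangles with a common vertex $v$ are called \emph{consecutive at $v$} if, going around $v$, they are separated only by a diagonal or only by one black face.

\begin{lemma}\label{branch}
Let $v$ be a vertex with $\overline{B_r(v)}\subset U$ and $r\ge2\delta$. Let $T^-$ and $T^+$ be consecutive at $v$, and suppose that the values $F^\pm=F(T^\pm)$ are different. Then
\[
|F^\pm|\le M:=\frac{1}{(1-\kappa)r}\osc_{B_r(v)}I .
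\]
\end{lemma}

\begin{proof}
Suppose not. Then some point $\xi_0$ of the open segment between $F^-$ and $F^+$ has $|\xi_0|>M$. We study $G=I-I_\xi$, the primitive of $F-\xi$, for $\xi$ near $\xi_0$ with $|\xi|>M$.

\emph{Step 1: $G$ has degree one.} On $\partial B_r(v)$ we have
\[
|G(z)-G(v)+\xi(z-v)|\le\osc_{B_r(v)}I+\kappa|\xi|r<|\xi|r .
\]
Hence $\deg(G,B_r(v),y)=1$ for all $y$ near $G(v)$. By Lemma \ref{degree}(i), almost every such $y$ has exactly one preimage in $B_r(v)$.

\emph{Step 2: choice of $\xi$.} Let $T^+$ follow $T^-$ counterclockwise. Let $\tau_-$ and $\tau_+$ be the unit vectors from $v$ along the last side of $T^-$ and the first side of $T^+$. Write $d\OO=\eta_\pm^2dz$ on $T^\pm$.

We claim that the signs of $\eta_\pm$ can be chosen so that
\begin{equation}\label{sigma}
\eta_-\tau_-=\eta_+\tau_+=:\sigma\qquad\text{and}\qquad\re(F^-\sigma)=\re(F^+\sigma).
\end{equation}
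If the triangles share a diagonal, this follows from \eqref{white} and the continuity of $I$. If they are separated by a black face $b$, continuity of $\OO$ gives $\eta_\pm^2\tau_\pm^2=\overline\eta_b^{\,2}$, which is the first identity. The coefficient in \eqref{black} is then $2\overline\sigma\re(F^\pm\sigma)$ for both signs, which gives the second.

By \eqref{sigma} we can write $(F^\pm-\xi)\sigma=a+ib_\pm$ with $a,b_\pm$ real. For small $t>0$ and small $\pm\vartheta\ge0$, the point $v+t\tau_\pm e^{i\vartheta}$ lies in $T^\pm$, and \eqref{white} gives
\[
G(v+t\tau_\pm e^{i\vartheta})-G(v)=2t\,\overline\eta_\pm\,(a\cos\vartheta-b_\pm\sin\vartheta).
\]
At $\xi=\xi_0$ we have $a=0$ and $b_+b_-<0$. So there is a nonempty open set of $\xi$ near $\xi_0$ for which $a/b_+$ is small and positive and $a/b_-$ is small and negative. For these $\xi$, the function $G-G(v)$ vanishes along a ray from $v$ into the interior of $T^+$, and along another into the interior of $T^-$.

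Fix $\xi$ in this open set so that two further conditions hold. First, $G$ is nonconstant on every black face meeting $B_r(v)$. Second, $G(v')\ne G(v)$ for every vertex $v'\ne v$ of the white faces containing $T^\pm$. These conditions exclude only finitely many lines of values of $\xi$.

\emph{Step 3: $G$ covers some points twice.} On the white face $W$ containing $T^+$ we have $G=G(v)+\overline\eta_+\phi$. Here $\phi$ is real, continuous, affine on each triangle, and nonzero at all vertices other than $v$.

The ray from Step 2 is part of $\{\phi=0\}$ and reaches the side of $T^+$ opposite to $v$. If this side is a diagonal, the zero set continues across the next triangle to another of its sides, and so on. No diagonal is crossed twice, since the dual graph of the triangulation of $W$ is a tree. So we arrive at an interior point $z^+$ of an edge of $W$, with $G(z^+)=G(v)$.

In the same way $T^-$ yields a point $z^-$. The two points lie on different edges. Indeed, each edge borders only one white face, and within one white face the two paths remain in the disjoint parts beyond the opposite sides of $T^+$ and $T^-$. Also $|z^\pm-v|\le\delta<r$.

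Now consider small half-discs at $z^+$ and $z^-$ inside the adjacent black faces, and small sectors at $v$ inside the black faces there. These sets have disjoint interiors and lie in $B_r(v)$. The map $G$ sends each of them, by a similarity, onto a sector with apex $G(v)$. The total opening is $\pi+\pi+\pi>2\pi$, so two of the images overlap in a sector. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cauchy}]
Suppose that a white triangle meeting $B_{R/4}$ carries a value $\xi$ with
\begin{equation}\label{large}
(1-\kappa)|\xi|R/4>\osc_{B_R}I .
\end{equation}
Let $v$ be a vertex of a face that meets $B_{R/4}$. Then $v\in B_{R/2}$, and Lemma \ref{branch} applies at $v$ with $r=R/4$. It shows that if one white triangle at $v$ carries the value $\xi$, then all of them do.

The edges of the faces meeting $B_{R/4}$ form a connected graph, and each edge is a side of a white triangle. Hence $F=\xi$ on all white triangles at all vertices of these faces. By \eqref{white} and \eqref{black}, $I-I_\xi$ is constant in $B_{R/4}$. But $I_\xi$ changes by at least $(1-\kappa)|\xi|R/4$ between two points at distance $R/4$. This contradicts \eqref{large}.
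\end{proof}

\section{Local estimates for the conjugate function}\label{s6}

We construct a closed curve along which $\im I$ is almost increasing, and therefore almost constant.

\begin{proof}[Proof of Proposition \ref{conjugate}]
Assume that $z_0=0$ and $\OO(0)=I(0)=0$, and write $I=H+iH^*$. Fix any $A>\osc_{B_R}H$ and put $\ell=(1-\kappa)R/6=4\varepsilon R$.

\emph{Step 1: coordinates.} Choose $t\in(0,1)$ with $(1-t)R\le\ell/4$, and let $\zeta=z+t\,\OO(z)$. Since $\OO$ is $1$-Lipschitz, this is an injective piecewise affine map with positive Jacobian. On $\partial B_R$ we have $|\zeta-z|\le\kappa R$. So the image of $B_R$ contains $B_{6\ell}(0)$, and in particular the square $Q=[-4\ell,4\ell]^2$. We regard all functions as functions of $\zeta\in Q$.

Let $k=4A/\ell$. For $j\in\mathbb Z/4\mathbb Z$ put
\[
G_j=k^{-1}\big(I+I_{\xi_j}\big),\qquad \xi_j=k\,i^{-j}.
\]
These maps are piecewise affine with nonnegative Jacobian, and
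\begin{equation}\label{close}
|\re G_j-\re(i^{-j}\zeta)|\le\frac\ell2,\qquad|k\im G_j-H^*|\le2kR=\frac{48A}{1-\kappa}=:A' .
\end{equation}

\emph{Step 2: four level arcs.} Let $Q_0=[\ell,3\ell]\times[-4\ell,4\ell]$ and $Q_j=i^jQ_0$. By \eqref{close}, $\re G_0\le3\ell/2$ on the left side of $Q_0$, and $\re G_0\ge5\ell/2$ on its right side. For all but finitely many $a\in(3\ell/2,5\ell/2)$, the set $\{\re G_0=a\}\cap Q_0$ is a finite disjoint union of polygonal loops and of polygonal arcs with endpoints on the bottom or top side.

Fix such an $a$, and orient these curves so that the smaller values of $\re G_0$ lie on their left. Along the bottom side, $\re G_0$ passes from below $a$ to above $a$. So one more arc starts on that side than ends there, and some arc $\gamma_0$ runs from the bottom to the top.

The derivative of $\im G_0$ along $\gamma_0$ is the Jacobian of $G_0$ divided by $|\nabla\re G_0|$, so it is nonnegative. Rotating the construction gives arcs $\gamma_j\subset Q_j$ along which $\im G_j$ is nondecreasing. By \eqref{close},
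\begin{equation}\label{mono}
H^*(\zeta')\ge H^*(\zeta)-2A'\qquad\text{whenever $\zeta$ precedes $\zeta'$ on some $\gamma_j$.}
\end{equation}

\emph{Step 3: a closed curve.} Cut $\gamma_j$ into a first and a second part at a point where it meets the line $i^j\RR$. The second part of $\gamma_j$ joins two opposite sides of the square $i^j[\ell,3\ell]^2$ within that square. The first part of $\gamma_{j+1}$ joins the other two sides. Hence they meet at a point $\omega_j$ of this square.

On $\gamma_j$ the point $\omega_{j-1}$ precedes $\omega_j$. The four subarcs from $\omega_{j-1}$ to $\omega_j$ form a closed curve $\gamma$. Any point of $\gamma$ can be reached from any other by moving forward along at most five subarcs. So \eqref{mono} gives
\[
\osc_\gamma H^*\le10A',\qquad\osc_\gamma I\le A+10A' .
\]

Each $Q_j$ is convex and disjoint from $(-\ell,\ell)^2$. Thus $\gamma$ is homotopic, outside this open square, to the quadrilateral $\omega_0\omega_1\omega_2\omega_3$, and it winds once around the square. The component of $\CC\setminus\gamma$ containing $(-\ell,\ell)^2$ is therefore bounded and lies in $Q$.

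Let $V$ be the corresponding set in the $z$-plane. It contains $B_{\ell/2}(0)$, because $|\zeta|\le2|z|$. By Lemma \ref{degree}(ii), the values of $I$ at the vertices in $B_{\ell/2}(0)$ form a set of diameter at most $A+10A'$. Since $\delta\le\ell/4$, every face meeting $B_{\ell/4}(0)$ has its vertices in $B_{\ell/2}(0)$. As $I$ is affine on black faces and white triangles, $\osc_{B_{\ell/4}}I\le A+10A'$. Let $A$ decrease to $\osc_{B_R}H$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Gradient estimates for Tutte embeddings}\label{s7}

Constants in this section depend only on $\lambda$. By \eqref{ell}, faces have diameter at most $\delta$. Comparison with a third point shows that, away from the boundary of $B_R$,
\begin{equation}\label{coarse}
|p-p'|\le C(|x-x'|+\delta)\qquad\text{for all }p\in\partial\Phi(x),\ p'\in\partial\Phi(x').
\end{equation}

\subsection{Proof of Theorem \ref{tutte}}

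\emph{Step 1: the t-embedding.} We recall the construction used in \cite{KLRR,CLR,BCLR}. Let $p_D$ be the gradient of $\Phi$ on a face $D$. If $D$ lies to the right and $D'$ to the left of $e=(v,v')$, then
\[
p_{D'}-p_D=ic_e(v'-v).
\]
Let $e^*$ be the segment $[p_D,p_{D'}]$.

Fix $x_1\in B_{R/2}$ and $p_1\in\partial\Phi(x_1)$, and put $z_1=x_1+p_1$. Extend $\Phi$ from $B_{R/4}(x_1)$ to $\CC$ as the maximum of its affine pieces. Every $z\in\CC$ can then be written uniquely as $z=x+p$ with $p\in\partial\Phi(x)$, and the map $z\mapsto x$ is $1$-Lipschitz.

The disc $B_{R/8}(z_1)$ is tiled by the white polygons $D+p_D$ and $v+\partial\Phi(v)$, and by the black rectangles $e+e^*$. Exactly two rectangles meet at each vertex of this tiling, so it is a t-embedding. The function $\OO=x-p$ is a translation on $D+p_D$, a half-turn on $v+\partial\Phi(v)$, and a reflection on $e+e^*$. Hence it is the origami map.

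If $|z-z'|\ge C\delta$, then $|x-x'|>\delta$ by \eqref{coarse}. In that case \eqref{ell} gives
\[
|\OO(z)-\OO(z')|^2=|z-z'|^2-4(x-x')\cdot(p-p')\le\Big(1-\frac{4\lambda^3}{(1+\lambda)^2}\Big)|z-z'|^2 .
\]
So the t-embedding is $(\kappa,C\delta)$-Lip with $\kappa=\kappa(\lambda)<1$.

The rectangle $e+e^*$ has area $m_e$, and these rectangles do not overlap. Together with \eqref{coarse}, this shows that
\begin{equation}\label{mass}
\sum_{e\in E(x,r)}m_e\le Cr^2\qquad\text{for }r\ge\delta ,
\end{equation}
whenever $B_r(x)$ lies well inside the region where \eqref{ell} holds.

\emph{Step 2: the primitive.} By \eqref{eq}, there is a conjugate function $H^*$ with
\[
H^*(p_{D'})-H^*(p_D)=c_e\big(H(v')-H(v)\big).
\]
Extend it affinely over a triangulation of each polygon $\partial\Phi(v)$ by diagonals, and put
\[
I(z)=2\big(H(x)+iH^*(p)\big).
\]
On $e+e^*$ we have $dI=2(\nabla_eH)\,\overline\tau_e\,dz$. On a triangle of $D+p_D$ the form $dI$ is real, and it equals $F\,dz+\overline F\,d\overline\OO$ with $F=\overline{\nabla H}$. On a triangle of $v+\partial\Phi(v)$ it is purely imaginary, so it equals $F\,dz-\overline F\,d\overline z=F\,dz+\overline F\,d\overline\OO$ for some $F$.

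Thus $F$ is t-holomorphic with primitive $I$, and $\re I=2H(x)$. Theorem \ref{main} in $B_{R/8}(z_1)$, for all choices of $x_1$ and $p_1$, gives the supremum bound with $\mathcal A=R^{-1}\osc_{B_R}H$.

For the oscillation bound take $x_1=x_0$. By \eqref{coarse}, the triangles meeting $B_r(x_0)$ correspond to white triangles meeting $B_{C(r+\delta)}(z_1)$. So \eqref{m2} applies if $C(r+\delta)\le R/16$. Otherwise the claim follows from the supremum bound.

\emph{Step 3: the $\ell^1$ average.} For $\lambda R/16<s<\lambda R/8$, let $Z_s$ be the union of the closed faces $D\subset B_R$ with $|p_D-p_1|<s$. If $C_0$ is large, \eqref{ell} and \eqref{coarse} give
\[
B_{\lambda^2R/16}(x_1)\subset Z_s\subset B_{R/8}(x_1).
\]
A given edge $e$ lies in $\partial Z_s$ only for $s$ in an interval of length at most $|e^*|=c_e|e|$. Averaging over $s$, we find a value of $s$ for which
\[
\sum_{e=(v,v')\subset\partial Z_s}|H(v')-H(v)|\le\frac CR\sum_{e\in E(x_0,R)}m_e|\nabla_eH| .
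\]
The outer boundary of the component of $Z_s$ containing $x_1$ is a connected union of such edges. By the discrete maximum principle, the right side therefore bounds the oscillation of $H$ in $B_{\lambda^2R/16}(x_1)$. Apply the result of Step 2 in these discs, after enlarging $C_0$. This gives both estimates with the second choice of $\mathcal A$. \qed

\subsection{Proof of Corollary \ref{conv}}
By Theorem \ref{tutte}, on each compact set the gradients $\nabla H_n$ are uniformly bounded and satisfy
\[
|\nabla H_n(x)-\nabla H_n(y)|\le C(|x-y|+\delta_n)^\beta .
\]
By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence that converges locally uniformly to a $C^\beta$ vector field. This field must be the distributional gradient of $h$. \qed

\section{Global weighted estimates}\label{s8}

We now prove Theorem \ref{weighted} by the sharp maximal function argument of \cite{AMP}. All data $f$ are finitely supported, and $\ell^s$ norms are taken with respect to $m$.

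Fubini's theorem gives $\|Nf\|_{L^2}^2=\pi\|f\|_{\ell^2}^2$. For $R\ge\rho$ and $1\le L\le9$ we also have
\begin{equation}\label{local}
\|f\|_{\ell^1(E(x,R))}\le C\int_{B_{2R}(x)}Nf\,dy,\qquad\rho^{-1}\|f\|_{\ell^2(E(x,L\rho))}\le C\fint_{B_{(L+1)\rho}(x)}Nf\,dy .
\end{equation}
The first bound follows from Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{mass}. For the second, cover $B_{L\rho}(x)$ by boundedly many discs of radius $\rho/2$. These bounds hold for arbitrary functions on the edges.

\subsection{Estimates away from the data}
Let $f$ vanish on $E(x,R)$, where $R\ge4\rho$. Then the function $u$ in \eqref{inh} solves \eqref{eq} in $B_{R/2}(x)$. Theorem \ref{tutte} and \eqref{mass} give
\begin{equation}\label{far0}
\max_{E(x,R/4)}|Pf|\le CR^{-1}\|Pf\|_{\ell^2(E(x,R/2))}.
\end{equation}

Now let $R\ge8\rho$, and let $h$ be supported in $E(x,R/2)$ with $\|h\|_{\ell^2}=1$. If $e\notin E(x,R)$, then $h$ vanishes on $E(x_e,R/2)$, and \eqref{far0} gives $|Ph(e)|\le C/R$. Since $P$ is symmetric, it follows that
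\[
\|Pf\|_{\ell^2(E(x,R/2))}\le CR^{-1}\|f\|_{\ell^1}.
\]
Applying Theorem \ref{tutte} once more, we obtain for $\rho\le r\le R/4$
\begin{equation}\label{far}
\max_{E(x,R/4)}|Pf|\le\frac{C}{R^{2}}\|f\|_{\ell^1},\qquad\inf_{\xi\in\RR^2}\max_{e\in E(x,r)}|Pf(e)-\xi\cdot\tau_e|\le C\Big(\frac rR\Big)^\beta\frac{\|f\|_{\ell^1}}{R^{2}} .
\end{equation}
Taking $f$ supported on one edge proves the bound on $K$.

\subsection{Mean oscillation estimates}
Fix $s\in(1,\infty)$ and assume for the moment that
\begin{equation}\label{Ls}
\|NPf\|_{L^s}\le C\|Nf\|_{L^s}\qquad\text{for all }f .
\end{equation}
We claim that for all $x$ and all $r>0$ there is $\xi\in\RR^2$ with
\begin{equation}\label{mean}
\fint_{B_r(x)}N(Pf-\xi\cdot\tau)\,dy\le C\,\mm_s(Nf)(x).
\end{equation}

Suppose first that $r\ge\rho$. Let $f_0$ be the restriction of $f$ to $E(x,8r)$. For $j\ge1$, let $f_j$ be its restriction to $E(x,2^{j+3}r)\setminus E(x,2^{j+2}r)$. By H\"older's inequality and \eqref{Ls},
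\[
\fint_{B_r(x)}NPf_0\,dy\le Cr^{-2/s}\|Nf_0\|_{L^s}\le C\,\mm_s(Nf)(x).
\]
For $j\ge1$, \eqref{far}, \eqref{local} and \eqref{mass} provide $\xi_j$ such that
\[
N(Pf_j-\xi_j\cdot\tau)\le C2^{-j\beta}\,\mm(Nf)(x)\qquad\text{in }B_r(x).
\]
Summing over $j$ proves \eqref{mean} for $r\ge\rho$.

By the second bound in \eqref{local}, the case $r=3\rho$ yields a vector $\xi$ with
\begin{equation}\label{point}
\sup_{B_\rho(x)}N(Pf-\xi\cdot\tau)\le C\,\mm_s(Nf)(x).
\end{equation}
This covers $r<\rho$.

Next, for all $y$ and $\xi$ we have
\[
C^{-1}|\xi|\le N(\xi\cdot\tau)(y)\le C|\xi| .
\]
The upper bound follows from \eqref{mass}. The lower bound follows from Theorem \ref{tutte} for the solution $H(x)=\xi\cdot x$ in $B_\rho(y)$.

Let $g(y)\in\RR^2$ be the minimizer of $\xi\mapsto N(Pf-\xi\cdot\tau)(y)$. By the triangle inequality, $|g(y)-\xi|\le CN(Pf-\xi\cdot\tau)(y)$ for every $\xi$. Hence \eqref{mean} and \eqref{point} give
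\begin{equation}\label{sharp}
\mm^\#g\le C\,\mm_s(Nf),\qquad NPf\le C|g|+C\,\mm_s(Nf).
\end{equation}
The kernel bound shows that $|g(y)|\le C_f(1+|y|)^{-2}$. So $g\in L^q_w$ whenever $w\in A_q$. By Lemma \ref{weights} and \eqref{sharp},
\begin{equation}\label{key}
\|NPf\|_{L^q_w}\le C\|\mm_s(Nf)\|_{L^q_w}.
\end{equation}

\subsection{Proof of Theorem \ref{weighted}}
Assumption \eqref{Ls} holds for $s=2$, because $P$ is an orthogonal projection. Then \eqref{key} with $w=1$ gives \eqref{Ls} for every exponent larger than $2$.

Group the edges according to the square of a grid of side $\rho$ that contains their midpoint. This shows that $\|Nf\|_{L^s}$ is comparable to a suitably normalized $\ell^s(\ell^2)$ norm, whose dual is the $\ell^{s'}(\ell^2)$ norm. Since $P$ is symmetric, \eqref{Ls} holds for $1<s<2$ as well.

Given $w\in A_q$, take $s$ from Lemma \ref{weights}. Then \eqref{key} yields
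\[
\|NPf\|_{L^q_w}\le C\|Nf\|_{L^q_w}.
\]

It remains to treat $P_\rho$. Fix $x$ and write $f=f'+f''$, where $f'$ is the restriction of $f$ to $E(x,9\rho)$. For $e\in E(x,\rho)$ we have $P_\rho f(e)=P_\rho f'(e)+Pf''(e)$. By the kernel bound, \eqref{far0} and \eqref{local},
\[
|P_\rho f(e)|\le C\rho^{-2}\|f'\|_{\ell^1}+C\rho^{-1}\big(\|Pf\|_{\ell^2(E(x,9\rho))}+\|f'\|_{\ell^2}\big)\le C\,\mm(Nf)(x)+C\,\mm(NPf)(x).
\]
The boundedness of $\mm$ on $L^q_w$ completes the proof. \qed

\end{document}
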